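\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large Long Cycles in the Perturbed Mean Field Boson Gas\\[2mm]
without Large Deviations}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Dorlas, Martin and Pul\'e that, in
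the perturbed mean field model of a Bose gas, the density of particles in infinitely long
cycles equals the condensate density. Completing a square bounds the pressure from above.
Discarding long cycles and applying Jensen's inequality gives the matching bound from below.
The pressure is thus the minimum of an explicit convex functional, and the cycle densities
are read off by evaluating this functional at a single point. The interaction kernel need
only be bounded, continuous and positive definite.
\end{abstract}

\section{Introduction}

The idea that Bose condensation shows itself through long permutation cycles goes back to
Feynman \cite{Fey} and to Penrose and Onsager \cite{PO}. S\"ut\H{o} \cite{Suto} made it a
theorem for the free and the mean field gas, and the cycles of the mean field gas were
analyzed further in \cite{BCMP} and \cite{AD}. Dorlas, Martin and Pul\'e \cite{DMP} treated
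the perturbed mean field model of \cite{BDLP}, in which different modes are coupled by a
positive definite kernel. They attach a field $\lambda$ to the cycles of length at most $Q$,
compute the derivative of the pressure at $\lambda=0$, and deduce that the long cycles carry
exactly the condensate density.

Their proof, the only one known to us for this model, rests on a large deviation principle
for random measures adapted from \cite{EGP}, on Varadhan's theorem, and on the analysis of
the resulting variational problem in \cite{BDLP}. It then requires a study of how the
minimizing measure depends on $\lambda$. The purpose of this note is to prove the same
theorem with none of these steps. We use instead the dual variational problem, whose unknown
is the mean field. Once the long cycles are removed, this problem is smooth and has no
condensate, and strong convexity controls the removal of the cutoff. The existence of the
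pressure and of the minimizing measure are proved along the way. Beyond calculus, we need
Jensen's inequality, Prokhorov's theorem, and the fact that a continuous, convex, coercive
function on a Hilbert space attains its minimum.

The individual devices are known. Completing the square is the approximating Hamiltonian
method, which Pul\'e and Zagrebnov \cite{PZ} applied to the pressure of the unperturbed mean
field gas. The Poisson description of cycles is standard \cite{BCMP,ACK,AD}, and a cutoff on
their length appears in the work of Adams, Collevecchio and K\"onig \cite{ACK}. Our
Lemma~\ref{touch} combines Griffiths' lemma \cite{Gri} with the observation that a convex
function is differentiable where a smooth function touches it from above; Panchenko
\cite{Pan} used a form of this observation for the Parisi formula. The field $\lambda$ is
taken from \cite{DMP}.

Section 2 defines the cycle densities and Section 3 the model. In Section 4 we introduce the
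variational problem and its dual. The truncation is carried out in Section 5, and the theorem
is stated and proved in Section 6. The concluding remarks (Section 7), which are not needed
for the theorem, concern the position of the condensate in momentum space.

\section{Cycle statistics}

Consider bosons in a periodic cube $\Lambda\subset\RR^d$ of volume $V$, at inverse temperature
$\beta>0$ and chemical potential $\mu\in\RR$. For $\sigma\in S_n$, let $U_\sigma$ be the
operator permuting the factors of $L^2(\Lambda)^{\otimes n}$ and let $c_q(\sigma)$ be the
number of cycles of length $q$. Given an integer $Q\geq1$ and $\lambda\in\RR$, put
$w_q=e^{\beta\lambda q}$ for $q\leq Q$ and $w_q=1$ for $q>Q$. The modified partition function
and pressure of \cite{DMP} are
\begin{equation}\label{Xi}
\Xi_{Q,\lambda,\Lambda}=\sum_{n\geq0}\frac{e^{\beta\mu n}}{n!}\sum_{\sigma\in S_n}
{\rm trace}\big[U_\sigma e^{-\beta H_\Lambda}\big]\prod_{q}w_q^{\,c_q(\sigma)},
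\qquad
P_{Q,\lambda,\Lambda}=\frac1{\beta V}\ln\Xi_{Q,\lambda,\Lambda}.
\end{equation}
At $\lambda=0$ these are the usual grand-canonical quantities, and the normalized terms of
the sum define the distribution of the cycles. Let $\rho_\Lambda(q)$ be the mean of $c_q/V$
and let $\rho_\Lambda=\sum_q q\rho_\Lambda(q)$ be the total density. Then
\begin{equation}\label{der}
\sum_{q=1}^Q q\rho_\Lambda(q)=\frac{\partial P_{Q,\lambda,\Lambda}}{\partial\lambda}\Big|_{\lambda=0},
\qquad
\rho_\Lambda=\frac{\partial P_{Q,0,\Lambda}}{\partial\mu}.
\end{equation}
The quantities to be computed are
\begin{equation}\label{shortlong}
\rho_{\rm short}=\lim_{Q\to\infty}\lim_{\Lambda\to\infty}\sum_{q\leq Q}q\rho_\Lambda(q),
\qquad
\rho_{\rm long}=\lim_{Q\to\infty}\lim_{\Lambda\to\infty}\sum_{q>Q}q\rho_\Lambda(q).
\end{equation}

\section{The perturbed mean field model}

Let $\Lambda^*=2\pi V^{-1/d}\ZZ^d$ and $\veps(k)=\hbar^2|k|^2/2M$. In terms of the occupation
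numbers $N_k$ of the plane waves, the Hamiltonian is
\begin{equation}
H_\Lambda=\sum_{k\in\Lambda^*}\veps(k)N_k
+\frac1{2V}\sum_{k,k'\in\Lambda^*}\big(a+v(k,k')\big)N_kN_{k'}.
\end{equation}
We assume that $a>0$ and that $v$ is a real, symmetric, bounded, continuous and positive
definite kernel on $\RR^d$. Semidefinite kernels are allowed.

We first write the interaction as a square. The kernel $v$ defines a semi-inner product on
the finitely supported signed measures; let $\cK_v$ be the associated real Hilbert space.
In $\cK=\RR\oplus\cK_v$ put $\phi(k)=\sqrt a\oplus\delta_k$ and $u=a^{-1/2}\oplus0$, so that
\begin{equation}
(\phi(k),\phi(k'))=a+v(k,k'),\qquad (u,\phi(k))=1,\qquad \|u\|^2=1/a.
\end{equation}
The map $\phi$ is bounded and norm continuous because $v$ is bounded and continuous. For a
finite positive measure $m$ on $\RR^d$ we write $\la f,m\ra=\int f\,dm$ and
$\Phi m=\int\phi\,dm\in\cK$. Note that $(u,\Phi m)=m(\RR^d)$.

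In the plane wave basis, the trace in (\ref{Xi}) is a sum over the assignments of one
momentum to each cycle. Let $n_{q,k}$ count the $q$-cycles with momentum $k$. There are
$n!/\prod_q q^{c_q}c_q!$ permutations with given cycle numbers $c_q$, and
$c_q!/\prod_k n_{q,k}!$ ways of giving momenta to their $q$-cycles. Hence
\begin{equation}\label{gas}
\Xi_{Q,\lambda,\Lambda}=\sum_{(n_{q,k})}e^{-\beta V\|Y\|^2/2}
\prod_{q,k}\frac1{n_{q,k}!}\Big(\frac{w_q\,e^{\beta q(\mu-\veps(k))}}{q}\Big)^{n_{q,k}},
\qquad
Y=\frac1V\sum_{q,k}q\,n_{q,k}\,\phi(k),
\end{equation}
where the sum runs over the finitely supported families of non-negative integers.

\section{The variational principle}

We keep $Q$, $\lambda$ and $\mu$ fixed and display them only when necessary. Let
$\omega(dk)=dk/(2\pi)^d$ and
\begin{equation}
\pi(y)=\sum_{q\geq1}\frac{w_q\,e^{\beta qy}}{\beta q},\qquad
\pi^*(t)=\sup_{y<0}\big(ty-\pi(y)\big)\quad(t\geq0).
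\end{equation}
The function $\pi$ is positive, increasing, convex and smooth for $y<0$, and is $+\infty$ for
$y\geq0$. Decompose a finite positive measure as $m=m_e\,\omega+m_s$, with $m_s$ singular.
The grand-potential functional of \cite{BDLP,DMP} is
\begin{equation}
\cE_{Q,\lambda}(m)=\la\veps-\mu,m\ra+\half\|\Phi m\|^2+\int\pi^*(m_e)\,d\omega,
\end{equation}
with the value $+\infty$ if $\la\veps,m\ra=\infty$. When $\la\veps,m\ra<\infty$ the integral
converges, since $0\geq\pi^*(m_e)\geq-(\veps+1)m_e-\pi(-\veps-1)$.

At $\lambda=0$ the functional does not depend on $Q$, and a minimizer $\nu$ is an equilibrium
momentum distribution. The density of excited particles is $\int\nu_e\,d\omega$ and the
condensate density is
\begin{equation}
\nu_c=\nu_s(\RR^d).
\end{equation}
In \cite{DMP} the minimizer is written as $\nu_c\delta_0+\nu_e\,\omega$. We shall not need to
know where the singular part lies, and we return to this point in Section 7.

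The dual functional is defined for $x\in\cK$ by
\begin{equation}\label{F}
F_{Q,\lambda}(x)=\half\|x\|^2+\int\pi(-h_x)\,d\omega,
\qquad h_x(k)=\veps(k)-\mu+(x,\phi(k)).
\end{equation}
Here $h_x$ is the energy of a particle in the mean field $x$. It is continuous, and
$h_x-\veps$ is bounded, uniformly for $x$ in bounded sets. Since $h_{x+tu}=h_x+t$, we have
$F(tu)<\infty$ for large $t$. If $F(x)<\infty$, then $h_x>0$ almost everywhere, and so
$h_x\geq0$ everywhere.

\section{The truncation argument}

Let $\pi_R$ be the sum of the first $R$ terms of $\pi$, and let $F_R$ be given by (\ref{F})
with $\pi_R$ in place of $\pi$. The integrand and its $x$-derivatives now have Gaussian bounds
in $k$, uniformly for bounded $x$. So $F_R$ is finite, convex and differentiable on all of
$\cK$. As $F_R(x)\geq\half\|x\|^2$, it attains its minimum $p_R$ at some point $x_R$. The
vanishing of the gradient there is the self-consistency equation
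\begin{equation}\label{sc}
x_R=\Phi m_R,\qquad\text{where}\quad m_R=\pi_R'(-h_{x_R})\,\omega.
\end{equation}

\begin{lemma}\label{cut}
As $R\to\infty$, $x_R$ converges in norm to some $\bar x$, and
$p_R\to F(\bar x)=\min F<\infty$.
\end{lemma}

\begin{proof}
Since $F_R$ increases to $F$, the numbers $p_R$ increase to a limit $p\leq\inf F<\infty$.
The function $F_R(x)-\half\|x-x_R\|^2$ is convex and has zero gradient at $x_R$, so it is
nowhere less than $p_R$. For $S\geq R$ this gives
\[
\half\|x_S-x_R\|^2\leq F_R(x_S)-p_R\leq p_S-p_R.
\]
Thus $x_R$ is a Cauchy sequence. Its limit $\bar x$ satisfies
$F_R(\bar x)=\lim_S F_R(x_S)\leq\lim_S p_S=p$ for every $R$, whence $F(\bar x)\leq p$ by
monotone convergence.
\end{proof}

The link with the partition function is an exact identity. Let $\Xi_R$ be the part of the sum
(\ref{gas}) with no cycle longer than $R$. We allow $R=\infty$, with $\pi_\infty=\pi$, in
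which case $x$ below must satisfy $\inf h_x>0$. Inserting
\[
\half\|Y\|^2=(x,Y)-\half\|x\|^2+\half\|Y-x\|^2
\]
in (\ref{gas}) and absorbing the linear term in the product, we find
\begin{equation}\label{square}
\frac{\ln\Xi_R}{\beta V}=\half\|x\|^2+\frac1V\sum_{k\in\Lambda^*}\pi_R(-h_x(k))
+\frac1{\beta V}\ln\EE\,e^{-\beta V\|Y-x\|^2/2}.
\end{equation}
Under $\EE$ the $n_{q,k}$, $q\leq R$, are independent Poisson variables with the summable
means $w_q\,e^{-\beta qh_x(k)}/q$, and $n_{q,k}=0$ for $q>R$.

The last term of (\ref{square}) is at most zero. In particular $\Xi_{Q,\lambda,\Lambda}$ is
finite for all real $\lambda$ and $\mu$. Being the logarithm of a Laplace transform,
$P_{Q,\lambda,\Lambda}$ is therefore smooth and convex in these variables.

\section{Proofs}

All the Riemann sums in this section are sums of continuous functions with Gaussian decay, so
they converge to the corresponding integrals with respect to $\omega$.

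\begin{proposition}\label{pressure}
For all real $\lambda$ and $\mu$, the limit
$P_{Q,\lambda}=\lim_{\Lambda\to\infty}P_{Q,\lambda,\Lambda}$ exists and equals
$\min F_{Q,\lambda}$.
\end{proposition}

\begin{proof}
Take $R=\infty$ and $x=\bar x+tu$ with $t>0$ in (\ref{square}), so that
$h_x=h_{\bar x}+t\geq t$. Dropping the last term and using that $\pi$ is increasing, we get
\[
\limsup_{\Lambda\to\infty}P_{Q,\lambda,\Lambda}\leq F(\bar x+tu)
\leq\half\|\bar x+tu\|^2+\int\pi(-h_{\bar x})\,d\omega.
\]
The right-hand side tends to $F(\bar x)$ as $t\downarrow0$.

Next take $R$ finite and $x=x_R$. By Jensen's inequality, the last term of (\ref{square}) is at
least $-\half\EE\|Y-x_R\|^2$. This tends to zero, because by (\ref{sc}) and independence
\begin{align*}
\EE Y&=\frac1V\sum_k\pi_R'(-h_{x_R}(k))\,\phi(k)\ \longrightarrow\ \Phi m_R=x_R,\\
\EE\|Y-\EE Y\|^2&=\frac1{V^2}\sum_k\sum_{q\leq R}q\,w_q\,e^{-\beta qh_{x_R}(k)}\|\phi(k)\|^2=O(1/V).
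\end{align*}
As $\Xi_{Q,\lambda,\Lambda}\geq\Xi_R$, it follows that
$\liminf_\Lambda P_{Q,\lambda,\Lambda}\geq p_R$. Now let $R\to\infty$ and use Lemma~\ref{cut}.
\end{proof}

Write $h=h_{\bar x}$ and $Z=\{k:h(k)=0\}$. Since $F(\bar x)<\infty$, we know that $h\geq0$ and
that $Z$ is a compact, possibly empty, set of Lebesgue measure zero.

\begin{proposition}\label{minimizer}
The functional $\cE_{Q,\lambda}$ attains its minimum, which is $-P_{Q,\lambda}$. A finite
positive measure $\nu$ is a minimizer if and only if
\begin{equation}\label{EL}
\Phi\nu=\bar x,\qquad \nu_s\text{ is carried by }Z,\qquad \nu_e=\pi'(-h)\ \text{a.e.}
\end{equation}
In particular, all minimizers have the same $\nu_e$ and the same total mass $(u,\bar x)$.
\end{proposition}

\begin{proof}
If $\la\veps,m\ra<\infty$, then $\la\veps-\mu,m\ra=\la h,m\ra-(\bar x,\Phi m)$, and so
\[
\cE(m)+F(\bar x)=\half\|\Phi m-\bar x\|^2+\la h,m_s\ra
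+\int\big[\pi^*(m_e)+h\,m_e+\pi(-h)\big]\,d\omega.
\]
The three terms on the right are non-negative, the last by the definition of $\pi^*$. They
vanish exactly when $m$ satisfies the three conditions (\ref{EL}). These conditions also imply
$\la\veps,m\ra<\infty$, since $Z$ is compact and $\pi'(-h)$ has Gaussian decay. It remains to
find one measure that satisfies them.

By Lemma~\ref{cut}, $h_{x_R}\to h$ uniformly. The measures $m_R$ therefore have densities with
a common Gaussian bound outside some ball, and their masses $(u,x_R)$ are bounded. By
Prokhorov's theorem a subsequence converges narrowly to a finite measure $\nu$. Testing
against the bounded continuous functions $(y,\phi(\cdot))$, $y\in\cK$, we obtain
$\Phi\nu=\bar x$ from (\ref{sc}). On compact subsets of $\{h>0\}$ the densities
$\pi_R'(-h_{x_R})$ converge uniformly to $\pi'(-h)$. Hence $\nu=\pi'(-h)\,\omega$ outside the
null set $Z$, which gives the other two conditions.
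\end{proof}

We can now state the result. Formula (\ref{main}) is Theorem 6.1 of \cite{DMP}, and
(\ref{rho}) is the conclusion drawn from it there. The derivative is two-sided, whereas
\cite{DMP} considers $\lambda\geq0$.

\begin{theorem}\label{thm}
Let $\nu$ be any minimizer of the grand-potential functional at $\lambda=0$, and let
$y_0(t)=\beta^{-1}\ln\frac t{1+t}$. For every $Q$, the pressure $P_{Q,\lambda}$ is
differentiable at $\lambda=0$ and
\begin{equation}\label{main}
\frac{\partial P_{Q,\lambda}}{\partial\lambda}\Big|_{\lambda=0}
=\int\frac{dk}{(2\pi)^d}\sum_{q=1}^Qe^{\beta q\,y_0(\nu_e(k))}
=\lim_{\Lambda\to\infty}\sum_{q=1}^Qq\rho_\Lambda(q).
\end{equation}
Moreover $\rho_\Lambda\to\nu(\RR^d)$, the limits (\ref{shortlong}) exist, and
\begin{equation}\label{rho}
\rho_{\rm short}=\int\frac{dk}{(2\pi)^d}\,\nu_e(k),\qquad\rho_{\rm long}=\nu_c.
\end{equation}
\end{theorem}

\begin{lemma}\label{touch}
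Let $f_\Lambda$ be differentiable convex functions on $\RR$ converging pointwise to $f$.
Suppose that $f\leq g$ near $0$, that $f(0)=g(0)$, and that $g$ is differentiable at $0$.
Then $f'(0)$ exists and $f'(0)=g'(0)=\lim_\Lambda f_\Lambda'(0)$.
\end{lemma}

\begin{proof}
For small $t>0$, convexity and the assumptions on $g$ give
\begin{multline*}
\frac{g(0)-g(-t)}t\leq\frac{f(0)-f(-t)}t\leq\liminf_\Lambda f_\Lambda'(0)\\
\leq\limsup_\Lambda f_\Lambda'(0)\leq\frac{f(t)-f(0)}t\leq\frac{g(t)-g(0)}t.
\end{multline*}
Both ends tend to $g'(0)$ as $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\bar x$ and $h$ be those belonging to $\lambda=0$. Then (\ref{EL}) reads
$\nu_e=(e^{\beta h}-1)^{-1}$, that is, $-h=y_0(\nu_e)$ almost everywhere. By
Proposition~\ref{pressure}, for all real $\lambda$,
\[
P_{Q,\lambda}\leq F_{Q,\lambda}(\bar x)
=P_{Q,0}+\sum_{q=1}^Q\frac{e^{\beta\lambda q}-1}{\beta q}\int e^{-\beta qh}\,d\omega,
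\]
with equality at $\lambda=0$. Lemma~\ref{touch} and (\ref{der}) yield (\ref{main}).

Now keep $\lambda=0$ and replace $\mu$ by $\mu+t$. At the trial point $\bar x+tu$ the
one-particle energy is still $h$, so Proposition~\ref{pressure} gives
\[
P_{Q,0}(\mu+t)\leq P_{Q,0}(\mu)+t\,(u,\bar x)+\frac{t^2}{2a}.
\]
Lemma~\ref{touch} and (\ref{der}) yield $\rho_\Lambda\to(u,\bar x)=\nu(\RR^d)$.

Finally, $\sum_{q\geq1}e^{-\beta qh}=\nu_e$, so letting $Q\to\infty$ in (\ref{main}) gives
$\rho_{\rm short}=\int\nu_e\,d\omega$ by monotone convergence. Subtracting this from the total
density leaves $\rho_{\rm long}=\nu_c$.
\end{proof}

\section{Concluding remarks}

Throughout this section $\lambda=0$. The same argument shows directly that $\nu_c$ is a
condensate density in terms of the mean occupation numbers $\la N_k\ra_\Lambda$. Let $f$ be
bounded and continuous and vanish near $Z$, so that $h$ is bounded away from zero on its
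support. The proof of Proposition~\ref{pressure} is unchanged if $\veps$ is replaced by
$\veps-tf$. Lemma~\ref{touch}, with $g(t)=\half\|\bar x\|^2+\int\pi(tf-h)\,d\omega$, then gives
\[
\frac1V\sum_kf(k)\la N_k\ra_\Lambda\longrightarrow\int f\,\nu_e\,d\omega.
\]
The total density tends to $\int\nu_e\,d\omega+\nu_c$. Thus exactly the density $\nu_c$
accumulates on the null set $Z$ of momenta with zero effective energy.

Suppose now that $v$ is Lipschitz and invariant under simultaneous orthogonal transformations
of its arguments, as are the Gaussian and exponential kernels mentioned in \cite{DMP}. Such
transformations map minimizers to minimizers. By (\ref{EL}),
\[
h(k)=\veps(k)-\mu+\int\big(a+v(k,k')\big)\,\nu(dk')
\]
for every minimizer $\nu$, so $h$ is radial and locally Lipschitz. A zero at $k_0\neq0$ would
give $h(k)\leq C\big||k|-|k_0|\big|$ near the sphere $|k|=|k_0|$, and
$\nu_e=(e^{\beta h}-1)^{-1}$ would not be integrable. Hence $Z\subset\{0\}$, and the minimizer
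is unique and of the form $\nu_c\delta_0+\nu_e\,\omega$ used in \cite{DMP}.

Section 6 of \cite{DMP} asserts this form for every symmetric $C^1$ kernel with bounded
derivatives, but some further hypothesis is needed. Take $d=3$, $\mu>0$ and
\[
v(k,k')=\gamma\,b(k)\,b(k')\big(1+e^{-|k-k'|^2}\big),\qquad b(k)=e^{-|k-(1,0,0)|^2},\qquad\gamma>0.
\]
This kernel is smooth, rapidly decaying and strictly positive definite. It satisfies
$\partial_{k_1}v(0,k')>0$ for all $k'$, so $\nabla h(0)\neq0$. Since $h\geq0$, this forces
$h(0)>0$, and $\nu$ has no atom at the origin. Nevertheless there is a condensate for small
$\gamma$ and large $\beta$. Indeed, the total mass $\rho=(u,\bar x)$ obeys
$\half a\rho^2\leq\half\|\bar x\|^2\leq F(\mu u)$, which is bounded uniformly in $\gamma$ and
$\beta\geq1$. For a fixed small $\gamma$ the function $h-\veps/2$ is therefore convex, and
$h(k)\geq\veps(k-k_0)/2$, where $k_0$ is the minimum point of $h$. It follows that
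$\int\nu_e\,d\omega=O(\beta^{-3/2})$, while $h(0)>0$ implies $\rho>\mu/(a+2\gamma)$. So
$\nu_c>0$ for large $\beta$, and the condensate sits at $k_0\neq0$. Theorem~\ref{thm} covers
this case too: the long cycles carry the condensate wherever it is located.

\end{document}
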